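\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=24mm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=\textup{(\arabic*)},leftmargin=2em,itemsep=2pt}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\repdim}{repdim}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\stmod}{\operatorname{\underline{mod}}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\D}{\mathsf D}
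\newcommand{\one}{\mathbf 1}

\begin{document}
\begin{center}
{\Large\bfseries The representation dimension of quantum complete\\[3pt]
intersections with arbitrary parameters}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let \(A\) be a quantum complete intersection on \(c\) generators over any
field. We prove that its representation dimension is at least \(c+1\),
removing the hypothesis of Bergh and Oppermann that the commutation
parameters are roots of unity. It follows that every quantum exterior
algebra on \(c\) generators has representation dimension \(c+1\), and that
the Liu--Schulz algebras have representation dimension four. Our bound
grows with the defining exponents. If their reciprocals have sum at most
\(1/2\), the representation dimension is \(2c\) for all parameters. The
proof transports one graded complex from the commutative case by a graded
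twist. Its operators then generate a quantum polynomial ring, and this
yields ghost maps for modules that need not be gradable.
\end{abstract}
\noindent\textbf{2020 Mathematics Subject Classification.}
Primary 16G10, 16E10; Secondary 16W50, 18G80.
\par\smallskip
\noindent\textbf{Keywords.}
Representation dimension; Rouquier dimension; quantum complete
intersection; graded twist; ghost map.

\section{Introduction}

The representation dimension of an Artin algebra \(A\), introduced by
Auslander \cite{Aus71}, is
\[
 \repdim A=\inf\{\operatorname{gldim}\End_A(G):
 G\text{ is a generator and a cogenerator}\}.
\]
The first values above three were found by Rouquier \cite{Rou06}, who
showed that the exterior algebra on \(c\) generators has representation
dimension \(c+1\). It is natural to ask for the value on the
\emph{quantum complete intersections}
\begin{equation}\label{eq:QCI}
 A=A(\mathbf a,\mathbf q)=
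 \frac{k\langle x_1,\ldots,x_c\rangle}
 {(x_i^{a_i}\ (1\leq i\leq c),\quad
   x_ix_j-q_{ij}x_jx_i\ (1\leq i<j\leq c))},
\end{equation}
where \(k\) is a field, \(c\geq1\), \(a_i\geq2\), and \(q_{ij}\in k^\times\).
This family contains the exterior algebras and the truncated polynomial
algebras.

Bergh and Oppermann studied this problem in \cite{BO08a,BO08b}. Their
upper bound \(2c\) holds for all parameters \cite[Theorem 3.2]{BO08a}.
Their lower bound is \(c_0+1\), where \(c_0\) is the largest number of
generators whose mutual parameters are roots of unity
\cite[Corollary 5.6]{BO08b}. If all the \(q_{ij}\) are roots of unity, this
is \(c+1\), as in Oppermann's theorem on elementary abelian groups
\cite{Opp07}. If none of them is, it is \(2\), however large \(c\) may be.
Their argument needs cohomology to be finitely generated over a commutative
ring of operators, and this holds only at roots of unity
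\cite[Theorem 5.5]{BO08b}. The criteria of \cite{BIKO10} make the same kind
of assumption. We obtain a bound that does not involve the parameters.

\begin{theoremA}
Let \(A\) be as in \eqref{eq:QCI}, with \(k\) and \(\mathbf q\) arbitrary.
Put \(a=\min_i a_i\), and let \(h\) be the number of indices with \(a_i=2\).
\begin{enumerate}
\item One has \(\repdim A\geq 2c+1-\lceil 2c/a\rceil\geq c+1\).
\item If \(h=c\), then \(\repdim A=c+1\).
\item If \(h\leq c/2\) and \(\sum_{a_i>2}1/a_i\leq1/2\), then
\(\repdim A=2c-h\).
\end{enumerate}
In \textup{(2)} and \textup{(3)}, the stable module category of \(A\) has
dimension \(\repdim A-2\).
\end{theoremA}

Thus Rouquier's theorem holds for all quantum exterior algebras, and
\(\repdim A=2c\) whenever every exponent is at least \(2c\). The upper
bounds in Theorem A are known, and our contribution is the lower bound. We
do not determine the exact value for all the remaining exponents.

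The starting point is Xia's proof of the Auslander--Reiten conjecture for
\eqref{eq:QCI} \cite{Xia26}. There a rigid module is graded and carried to
the commutative case by the twists of Zhang \cite{Zhang96}. Twisting commutes
with grading shifts only up to a diagonal automorphism, but such an
automorphism does not change the isomorphism class of a graded module
\cite[Proposition 3.2 and Lemma 3.4]{Xia26}. In our problem the module \(G\)
is arbitrary, so it need not be rigid or gradable, and we cannot transport it.
We transport the complexes against which \(G\) is tested. Xia's observation
turns their homogeneous operators into ordinary endomorphisms over \(A\).
These commute only up to scalars, which is enough for a noetherian argument.

Several other ideas are borrowed. Koszul objects and eventually vanishing
maps are used as in \cite{BIKO10}, and high powers of a regular sequence as
in \cite{Ola21}. Skew cohomology operators on graded modules appear in
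\cite{FMP22}. The modules that take us beyond \(c+1\) are multigraded
versions of lattices of the kind introduced by Oppermann \cite{Opp09}.

Section~\ref{sec:prelim} collects the known bounds and a ghost lemma.
Section~\ref{sec:twist} gives a criterion that bounds the stable dimension of
all twists of a graded algebra at once. Section~\ref{sec:main} verifies the
criterion, deduces Theorem A, and works out an example on two generators.

\medskip\noindent\textbf{Conventions.}
Modules are left modules and may be infinite-dimensional. Maps compose from
right to left, and complexes are cohomological. We write \(\D(B)\) for the
derived category of all \(B\)-modules, \(\D^b(B)\) for the bounded derived
category of the finite-dimensional ones, and \(\Gr B\) for the category of
graded modules with maps of degree zero. The degree of a homogeneous element
\(v\) is \(|v|\). Exponent vectors are compared coordinatewise, \(e_i\) is a
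standard basis vector, and \(\one=(1,\ldots,1)\).

\section{Preliminaries}\label{sec:prelim}

\subsection{Quantum complete intersections}

Let \(B\) be a finite-dimensional \(\Z^r\)-graded algebra and
\(\kappa:\Z^r\times\Z^r\to k^\times\) a bicharacter. The \emph{twist}
\(B^\kappa\) is the graded space \(B\) with product
\(b*b'=\kappa(|b|,|b'|)\,bb'\). Throughout the paper, put
\[
 Q=k[x_1,\ldots,x_c],\qquad C=Q/(x_1^{a_1},\ldots,x_c^{a_c}),
 \qquad |x_i|=e_i\in\Z^c.
\]

\begin{lemma}\label{lem:QCI}
The algebra \(A\) in \eqref{eq:QCI} is self-injective and not semisimple.
It is isomorphic to \(C^\kappa\), where
\(\kappa(\alpha,\beta)=\prod_{i<j}q_{ij}^{\alpha_i\beta_j}\).
\end{lemma}

\begin{proof}
By \cite[Lemma 2.1]{Xia26}, \(A\) is local and self-injective of dimension
\(a_1\cdots a_c>1\). In \(C^\kappa\) we have
\(x_i*x_j=q_{ij}\,x_j*x_i\) for \(i<j\), and the powers of each \(x_i\) are
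unchanged. This gives a surjection \(A\to C^\kappa\) between algebras of the
same dimension.
\end{proof}

\begin{lemma}\label{lem:upper}
Let \(A\) and \(h\) be as in Theorem A. If \(h=c\), then
\(\repdim A\leq c+1\). If \(h\leq c/2\), then \(\repdim A\leq2c-h\).
\end{lemma}

\begin{proof}
The representation dimension of a self-injective algebra is at most its
Loewy length \cite{Aus71}, which is \(c+1\) when \(h=c\). The second
assertion is part of \cite[Theorem 5.8]{BO08b}; it builds on \cite{HH06}.
\end{proof}

\subsection{Dimension and ghost maps}

For an object \(G\) of a triangulated category \(\mathcal T\), let
\(\langle G\rangle_0=0\), and let \(\langle G\rangle_1\) consist of the
summands of finite sums of shifts of \(G\). For \(n\geq2\), let
\(\langle G\rangle_n\) consist of the summands of objects \(M\) that occur in
a triangle \(M'\to M\to M''\to M'[1]\) with
\(M'\in\langle G\rangle_{n-1}\) and \(M''\in\langle G\rangle_1\). The
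\emph{dimension} of \(\mathcal T\) is the least \(n\) such that
\(\mathcal T=\langle G\rangle_{n+1}\) for some \(G\) \cite{Rou08}.

In this subsection \(A\) is any finite-dimensional self-injective algebra.
Its stable category \(\stmod A\) is the quotient of \(\D^b(A)\) by the
perfect complexes \cite[Theorem 2.1]{Ric89}. If \(A\) is not semisimple, then
\cite[Proposition 3.7]{Rou06} gives
\begin{equation}\label{eq:Rouquier}
 \repdim A\geq\dim\stmod A+2.
\end{equation}
For \(M\in\D^b(A)\) and \(U\in\D(A)\), set
\(H_M(U)=\bigoplus_{s\in\Z}\Hom_{\D(A)}(M,U[s])\). A morphism \(f\) is
\emph{\(G\)-ghost} if \(H_G(f)=0\). We need the following form of
\cite[Lemma 4.11]{Rou08} and \cite[Lemma 3.2]{BIKO10}, in which the
complexes may have infinite-dimensional cohomology.

\begin{lemma}\label{lem:ghost}
Let \(G,M\in\D^b(A)\), and let \(f\) be a composite of \(n\) \(G\)-ghost
morphisms between complexes with bounded cohomology. If \(M\) belongs to
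\(\langle G\rangle_n\) in \(\stmod A\), then \(\Hom_{\D(A)}(M,f[s])=0\) for
\(s\gg0\).
\end{lemma}

\begin{proof}
Let \(\mathcal V\) be the abelian category of \(\Z\)-graded vector spaces
modulo those that vanish in all large degrees. If \(U\) has bounded
cohomology, then \(M\mapsto H_M(U)\) is a cohomological functor with values in
\(\mathcal V\) that kills perfect complexes. It therefore factors through
\(\stmod A\), naturally in \(U\). For a fixed morphism \(g\), the objects
\(M\) of \(\stmod A\) with \(H_M(g)=0\) in \(\mathcal V\) are closed under
shifts, finite sums and summands. Given a triangle
\(M'\to M\to M''\to M'[1]\) with \(H_{M'}(g')=0\) and \(H_{M''}(g'')=0\),
exactness gives \(H_M(g''g')=0\). Induction on \(n\) shows that
\(H_M(f)=0\) in \(\mathcal V\), which is the assertion.
\end{proof}

\section{Gradings, twists, and ghost maps}\label{sec:twist}

We want a chain of \(G\)-ghost maps with nonzero composite. The two
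requirements are checked in different places. Nonvanishing concerns only
graded complexes, so it can be tested before twisting. The ghost property
involves the ordinary module \(G\), and we prove it after twisting.

Let \(B\) and \(\kappa\) be as in Section~\ref{sec:prelim}. For
\(U\in\Gr B\), let \(TU\) be the ordinary \(B^\kappa\)-module with the same
underlying space and action \(b*v=\kappa(|b|,|v|)\,bv\). For a \(B\)-linear
map \(f\) that is homogeneous of degree \(\gamma\), put
\[
 (Tf)(v)=\kappa(|v|,\gamma)\,f(v).
\]
On maps of degree zero this is an exact functor, so it induces a triangle
functor \(T:\D(\Gr B)\to\D(B^\kappa)\).

\begin{lemma}\label{lem:twist}
Let \(f\) and \(f'\) be composable homogeneous \(B\)-linear maps of degrees
\(\gamma\) and \(\gamma'\).
\begin{enumerate}
\item The map \(Tf\) is \(B^\kappa\)-linear, and
\(Tf'\circ Tf=\kappa(\gamma,\gamma')\,T(f'f)\).
\item For every grading shift there is a natural isomorphism
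\(T(U(\gamma))\simeq TU\). In particular, \(T\) sends graded free modules to
free modules.
\item Let \(F\) be a bounded complex of graded free modules, and let
\(g:F\to U\) be a morphism in \(\D(\Gr B)\). If \(Tg=0\), then \(g=0\).
\end{enumerate}
\end{lemma}

\begin{proof}
Both \((Tf)(b*v)\) and \(b*(Tf)(v)\) are equal to
\(\kappa(|b|,|v|)\kappa(|b|,\gamma)\kappa(|v|,\gamma)\,bf(v)\). The formula
for composites follows from
\(\kappa(|v|,\gamma)\kappa(|v|+\gamma,\gamma')
=\kappa(\gamma,\gamma')\kappa(|v|,\gamma+\gamma')\).
This proves (1). Applying (1) to the homogeneous bijection
\(U(\gamma)\to U\) that is the identity on vectors gives (2).

For (3), represent \(g\) by a chain map of degree zero. Since \(TF\) is a
bounded complex of free modules, \(Tg\) has a \(B^\kappa\)-linear null-homotopy.
Its component of internal degree zero is again a \(B^\kappa\)-linear
null-homotopy. A \(B^\kappa\)-linear map of degree zero is \(B\)-linear, so
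\(g=0\).
\end{proof}

Part (2) is the form in which we use
\cite[Proposition 3.2 and Lemma 3.4]{Xia26}. It shows that being ghost after
applying \(T\) is unaffected by grading shifts. We omit grading shifts from
the notation from now on.

Let \(X\) be a complex of graded \(B\)-modules with bounded cohomology. Let
\(t_1,\ldots,t_d\) be commuting \(B\)-linear chain endomorphisms of \(X\),
where \(t_j\) has internal degree \(\gamma_j\) and even cohomological degree
\(s_j\geq0\). Suppose that, forgetting the differential,
\begin{equation}\label{eq:free}
 X\text{ is free over }B[t_1,\ldots,t_d]
 \text{ on finitely many bihomogeneous elements.}
\end{equation}
Given positive integers \(n_1,\ldots,n_d\), put \(X_0=X\) and
\(X_j=X_{j-1}/t_j^{n_j}X_{j-1}\). Since \(t_j\) is injective on \(X_{j-1}\),
every \(X_j\) has bounded cohomology. Define a morphism in \(\D(\Gr B)\) by
\begin{equation}\label{eq:g}
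 g_j:X_j\longrightarrow X_{j-1}/t_jX_{j-1}\longrightarrow X_{j-1}[1-s_j],
\end{equation}
where the first arrow is the projection and the second is the connecting
morphism for multiplication by \(t_j\). If \(\delta_j\) is the connecting
morphism for multiplication by \(t_j^{n_j}\), then naturality gives
\begin{equation}\label{eq:g-delta}
 g_j=t_j^{n_j-1}\circ\delta_j.
\end{equation}
In composites we leave the necessary cohomological shifts implicit.

\begin{definition}
We call \(X\) a \emph{test complex of length \(d\)} if \(s_d>0\) and
\(g_1g_2\cdots g_d\neq0\) in \(\D(\Gr B)\) for every choice of
\(n_1,\ldots,n_d\).
\end{definition}

The definition makes no reference to \(\kappa\).

\begin{theorem}\label{thm:criterion}
Suppose that \(B\) has a test complex of length \(d\), and that
\(A=B^\kappa\) is self-injective. Then \(\dim\stmod A\geq d-1\).
\end{theorem}

\begin{proof}
Suppose instead that \(\stmod A=\langle G\rangle_{d-1}\) for a
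finite-dimensional module \(G\). Put \(\tau_j=Tt_j\). By
Lemma~\ref{lem:twist}, these are chain endomorphisms of \(TX\) and of all its
quotients \(TX_j\), and
\[
 \tau_i\tau_j=\kappa(\gamma_j,\gamma_i)\,\kappa(\gamma_i,\gamma_j)^{-1}
 \,\tau_j\tau_i.
\]
Let \(S\) be the quantum polynomial ring with these relations. It is an
iterated skew polynomial ring over \(k\), hence noetherian. On a homogeneous
vector, \(\tau_j\) acts as a nonzero multiple of \(t_j\). So \eqref{eq:free}
shows that \(TX\) and its quotients are finitely generated \(S\)-modules.

\smallskip\noindent
\emph{The ghost maps.}
Let \(j\leq d-1\), and assume that \(n_1,\ldots,n_{j-1}\) have been chosen.
By \eqref{eq:free} and Lemma~\ref{lem:twist}(2), \(TX_{j-1}\) is a
bounded-below complex of free, hence injective, \(A\)-modules. Therefore
\(H=H_G(TX_{j-1})\) is the cohomology of the complex
\[
 \Hom_A(G,TX_{j-1})\subseteq\Hom_k(G,TX_{j-1})
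 \simeq(TX_{j-1})^{\dim_kG}.
\]
This exhibits \(H\) as a subquotient of a finitely generated \(S\)-module,
so \(H\) is noetherian. The kernels of the powers of \(\tau_j\) on \(H\) are
\(S\)-submodules, because \(\tau_j\) commutes with the generators of \(S\) up
to scalars. Choose \(n_j\) so that \(\tau_j^{n_j}\) and \(\tau_j^{n_j-1}\) have
the same kernel on \(H\).

By the long exact sequence, \(\tau_j^{n_j}\) kills the image of
\(H_G(T\delta_j)\). Hence \(\tau_j^{n_j-1}\) kills it too, and
\eqref{eq:g-delta} shows that \(Tg_j\) is \(G\)-ghost. Here the identifications
of Lemma~\ref{lem:twist}(2) change the maps only by nonzero scalars. In this
way we choose \(n_1,\ldots,n_{d-1}\) successively.

\smallskip\noindent
\emph{The last operator.}
Put \(M=TX_{d-1}\) and \(f=T(g_1\cdots g_{d-1})\), with \(f\) the identity if
\(d=1\). The complex \(X_{d-1}\) is finitely generated over \(k[t_d]\) and
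\(s_d>0\), so its terms are finite-dimensional. Thus \(M\in\D^b(A)\).
We have \(\tau_d^N\in\Hom_{\D(A)}(M,M[Ns_d])\), and Lemma~\ref{lem:ghost}
gives \(f\circ\tau_d^N=0\) for some \(N\).

Take \(n_d=N+1\). Then \(T(g_1\cdots g_d)=0\) by \eqref{eq:g-delta}. Since
\(X_d\) is a bounded complex of graded free modules,
Lemma~\ref{lem:twist}(3) gives \(g_1\cdots g_d=0\). This contradicts the
definition of a test complex.
\end{proof}

\section{The main theorem and applications}\label{sec:main}

\subsection{Test complexes over truncated polynomial algebras}

Let \(W\) be a \(c\times c\) matrix of nonnegative integers with
\(D=|\det W|\neq0\). Denote its rows by \(w_1,\ldots,w_c\), the lattice they
span by \(L\subseteq\Z^c\), and their sum by \(b=(b_1,\ldots,b_c)\). Then
\(b\geq\one\), and \(L\) has index \(D\). Make \(R=k[y_1,\ldots,y_c]\) a
\(Q\)-algebra by
\[
 x_i\longmapsto y^{w_i}.
\]
For \(N\geq b\), put \(Y=R/(y_1^{N_1},\ldots,y_c^{N_c})\), and let \(Y_j\) be
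the corresponding quotient with \(N_j\) replaced by \(2N_j\). Let
\(\xi_j\in\Ext_R^1(Y,Y)\) be the class of
\begin{equation}\label{eq:xi}
 0\longrightarrow Y\xrightarrow{\ y_j^{N_j}\ }Y_j
 \longrightarrow Y\longrightarrow0.
\end{equation}
The next lemma is a monomial version of the transformation law for residues.
It holds even if the characteristic of \(k\) divides \(D\).

\begin{lemma}\label{lem:trace}
The class \(y^{N-b}\xi_1\cdots\xi_c\in\Ext_R^c(Y,Y)\) has nonzero image in
\(\Ext_Q^c(Y,Y)\).
\end{lemma}

\begin{proof}
The Koszul complex of the operators \(y_j\otimes1-1\otimes y_j\) on
\(R\otimes_kY\) is a free resolution of \(Y\) over \(R\). There is an analogous
resolution over \(Q\). They give
\[
 \Ext_R^c(Y,Y)=\End_k(Y)\Big/\sum_j[y_j,\End_k(Y)],\qquad
 \Ext_Q^c(Y,Y)=\End_k(Y)\Big/\sum_i[x_i,\End_k(Y)].
\]
In one variable, the extension \eqref{eq:xi} is represented by
\(y\sigma-\sigma y\), where \(\sigma\) is the linear section that lifts
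monomials to monomials. This map sends \(y^{N-1}\) to \(1\) and kills the other
monomials. Taking tensor products, we see that
\(y^{N-b}\xi_1\cdots\xi_c\) is represented, up to sign, by the map
\(\varphi\) that sends \(y^{N-\one}\) to \(y^{N-b}\) and kills the other
monomials.

In \(\Z[y,y']\), write
\begin{equation}\label{eq:Delta}
 y^{w_i}-y'^{\,w_i}=\sum_j\Delta_{ij}(y,y')\,(y_j-y'_j),
\end{equation}
with \(\Delta_{ij}\) homogeneous of multidegree \(w_i-e_j\) when \(y_l\) and
\(y_l'\) both have degree \(e_l\). Then
\[
 \det\Delta=\sum_{0\leq\beta\leq b-\one}
 \lambda_\beta\,y^{b-\one-\beta}y'^{\,\beta},\qquad\lambda_\beta\in\Z.
\]
Let \(y\) and \(y'\) act on the two factors of \(R\otimes_kY\). The exterior
powers of \(\Delta\) define a map from the resolution over \(Q\) to the
resolution over \(R\) that lifts the identity of \(Y\). Its top component is
\(\det\Delta\). Hence restriction sends the class of \(\varphi\) to that of
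\[
 \psi=\sum_\beta\lambda_\beta\,y^{b-\one-\beta}\circ\varphi\circ y^\beta.
\]
This map multiplies \(y^{N-\one-\beta}\) by \(\lambda_\beta\) for
\(0\leq\beta\leq b-\one\), and kills all other monomials.

Let \(p\) be the projection of \(Y\) onto the span of the monomials \(y^\mu\)
with \(\mu\equiv N-\one\pmod L\). It commutes with every \(x_i\), so
\(\tr(p\circ-)\) is a linear form on \(\Ext_Q^c(Y,Y)\). Its value on \(\psi\)
is the image in \(k\) of the integer \(\sum_{\beta\in L}\lambda_\beta\).

To compute this integer, let \(\theta\) be a complex character of
\(\Z^c/L\), and substitute \(y_j=1\) and \(y'_j=\theta(e_j)\). The left side of
\eqref{eq:Delta} becomes zero. If \(\theta\neq1\), the matrix \(\Delta\)
therefore kills a nonzero vector, and
\(\sum_\beta\lambda_\beta\theta(\beta)=0\). If \(\theta=1\), differentiating
\eqref{eq:Delta} shows that \(\Delta\) becomes \(W\), and
\(\sum_\beta\lambda_\beta=\det W\). Averaging over the \(D\) characters gives
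\(\sum_{\beta\in L}\lambda_\beta=\pm1\).
\end{proof}

\begin{proposition}\label{prop:test}
Let \(1\leq m\leq c\) and \(J=(y_1^{b_1},\ldots,y_m^{b_m})\subseteq R\).
If \(y^{a_iw_i}\in J^2\) for all \(i\), then \(C\) has a test complex of length
\(2c-m\).
\end{proposition}

\begin{proof}
The hypothesis makes \(R/J^2\) a \(C\)-algebra.

\smallskip\noindent
\emph{The module.}
Fix representatives \(\rho\) for \(\Z^c/L\), and give the monomial with
exponent \(\rho+\sum_i\alpha_iw_i\) the degree \(\alpha\in\Z^c\). Then
\(M=R/J\) is a graded \(C\)-module. For \(m<j\leq c\), put
\(z_j=y_j^{Db_j}\). Its exponent lies in \(L\), so it acts on \(M\) as a
homogeneous map. The module \(M\) has a finite basis of monomials over
\(k[z_{m+1},\ldots,z_c]\).

\smallskip\noindent
\emph{The complex.}
Let \(\Lambda_i=k[x_i]/(x_i^{a_i})\), and consider the elements
\[
 u_i=x_i\otimes1-1\otimes x_i,\qquad
 v_i=\sum_{l=0}^{a_i-1}x_i^l\otimes x_i^{a_i-1-l}
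\]
of \(\Lambda_i\otimes_k\Lambda_i\). Each generates the annihilator of the
other. Thus the complex of bimodules
\[
 I_i:\quad \Lambda_i\otimes_k\Lambda_i\xrightarrow{u_i}
 \Lambda_i\otimes_k\Lambda_i\xrightarrow{v_i}
 \Lambda_i\otimes_k\Lambda_i\xrightarrow{u_i}\cdots,
\]
starting in degree zero, is a coresolution of \(\Lambda_i\) via
\(1\mapsto v_i\). Shift the internal gradings so that all these maps have
degree zero. The identity maps \(I_i^n\to I_i^{n+2}\) form a homogeneous
chain map \(\chi_i\) of cohomological degree two, and \(I_i\) is free over
\(k[\chi_i]\) on its first two terms.

Put \(I=I_1\otimes_k\cdots\otimes_kI_c\). Each \(\Lambda_i\) is
self-injective, so \(C\to I\) is a homotopy equivalence of complexes of right
\(C\)-modules. Consequently \(Z\to I\otimes_CZ\) is a natural
quasi-isomorphism for every graded \(C\)-module \(Z\). Set
\[
 X=I\otimes_CM,\qquad
 (t_1,\ldots,t_d)=(z_{m+1},\ldots,z_c,\chi_1,\ldots,\chi_c),
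 \qquad d=2c-m.
\]
The terms of \(X\) are finite sums of shifts of \(C\otimes_kM\).
Hence \eqref{eq:free} holds, \(X\) has bounded cohomology, and \(s_d=2\).
Fix \(n_1,\ldots,n_d\). It remains to prove that \(g_1\cdots g_d\neq0\), and it
suffices to do so in the ungraded category \(\D(C)\).

\smallskip\noindent
\emph{The operators \(z_j\).}
Put \(N_j=b_j\) for \(j\leq m\) and \(N_j=Db_jn_{j-m}\) for \(j>m\), and let
\(Y\) be as above. Then \(X_{c-m}=I\otimes_CY\). The composite
\(g_1\cdots g_{c-m}\) corresponds, up to sign, to a morphism
\(\zeta:Y\to M[c-m]\) that is a product of extensions of \(R/J\)-modules. Let
\(\pi:M\to Y\) be the projection. By \eqref{eq:g-delta}, the class of
\(\pi\zeta\) over \(R\) is
\[
 \pm\prod_{j>m}y_j^{N_j-Db_j}\,\xi_j .
\]
For \(j\leq m\), the module \(Y_j\) is killed by \(J^2\), so \eqref{eq:xi}
is an extension of \(R/J^2\)-modules. We can therefore form
\[
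 \eta=\Bigl(\prod_{j>m}y_j^{(D-1)b_j}\Bigr)\,\xi_1\cdots\xi_m\,\pi\zeta
\]
in \(\Ext^c_{R/J^2}(Y,Y)\), and regard it as a morphism \(Y\to Y[c]\) in
\(\D(C)\). Its class over \(R\) is \(\pm y^{N-b}\xi_1\cdots\xi_c\). By
Lemma~\ref{lem:trace}, \(\eta\) has nonzero image in \(\Ext_Q^c(Y,Y)\).

\smallskip\noindent
\emph{The operators \(\chi_i\).}
Put
\[
 F=X_d,\qquad \overline F=(I\otimes_CY)/(\chi_1,\ldots,\chi_c)(I\otimes_CY).
\]
The complex \(I_i/\chi_iI_i\) consists of the map \(u_i\) in degrees \(0\)
and \(1\). Up to sign, its connecting morphism to \(I_i[-1]\) is the chain map
whose only component is \(v_i\), in degree one. This component is
multiplication \(\Lambda_i\otimes_k\Lambda_i\to\Lambda_i\) followed by
\(\Lambda_i\to I_i^0\). Taking the tensor product over \(i\), we find that
\(g_{c-m+1}\cdots g_d\) is, up to sign, the composite
\[
 F\xrightarrow{\ \nu\ }\overline F\xrightarrow{\ \varepsilon\ }Y[-c]
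 \xrightarrow{\ \sim\ }(I\otimes_CY)[-c].
\]
Here \(\nu\) is the projection, and \(\varepsilon\) is the action map on the
top term \(C\otimes_kY\) of \(\overline F\).

Let \(P\) be the Koszul resolution of \(Y\) over \(Q\) used in
Lemma~\ref{lem:trace}. Then \(\overline F[c]\simeq C\otimes_QP\), and
\(\varepsilon\) is induced by \(P\to Y\). By adjunction,
\[
 \Hom_{\D(C)}(\overline F,Y)\simeq\Ext_Q^c(Y,Y),
\]
and \(\eta\varepsilon\) corresponds to the restriction of \(\eta\) to \(Q\).
Thus \(\eta\varepsilon\neq0\).

The kernel \(K\) of \(\nu\) is a bounded complex of free modules in degrees
at least two. Hence \(\Hom_{\D(C)}(K[1],Y)=0\), and composition with \(\nu\) is
injective on \(\Hom_{\D(C)}(\overline F,Y)\). We conclude that
\(\eta\varepsilon\nu\neq0\). Since \(\eta\) factors through \(\zeta\), it
follows that \(g_1\cdots g_d=\pm\zeta\varepsilon\nu\) is nonzero.
\end{proof}

\subsection{Proof of the main theorem and its consequences}

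\begin{theorem}\label{thm:main}
Let \(U=(u_{ij})\) be a \(c\times m\) matrix of nonnegative integers of rank
\(m\) such that
\[
 \sum_{j=1}^m u_{ij}=2\quad(1\leq i\leq c),\qquad
 \sum_{i=1}^c\frac{u_{ij}}{a_i}\leq1\quad(1\leq j\leq m).
\]
For every field \(k\) and all parameters \(\mathbf q\), the algebra
\(A=A(\mathbf a,\mathbf q)\) satisfies
\[
 \repdim A\geq\dim\stmod A+2\geq2c+1-m.
\]
\end{theorem}

\begin{proof}
Put \(\ell=a_1\cdots a_c\) and \(w_{ij}=\ell u_{ij}/a_i\) for \(j\leq m\).
These \(m\) columns are linearly independent. Complete them by standard basis
vectors to a nonsingular matrix \(W\). For \(j\leq m\) we have
\(b_j=\sum_iw_{ij}\leq\ell\), so \(y_j^\ell\in J\). The monomial \(y^{a_iw_i}\)
is divisible by \(\prod_{j\leq m}(y_j^\ell)^{u_{ij}}\), which lies in \(J^2\).
Proposition~\ref{prop:test} gives a test complex of length \(2c-m\) over
\(C\). Now apply Lemma~\ref{lem:QCI}, Theorem~\ref{thm:criterion} and
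\eqref{eq:Rouquier}.
\end{proof}

\begin{proof}[Proof of Theorem A]
For (1), put \(m=\lceil2c/a\rceil\), so that \(m\leq c\). Cut the list
\(1,1,2,2,\ldots,c,c\) into \(m\) consecutive blocks of length \(a\), the last
one possibly shorter. Let \(u_{ij}\) count the occurrences of \(i\) in block
\(j\). The two numerical conditions of Theorem~\ref{thm:main} hold because
\(a_i\geq a\). Let \(i(j)\) be the first entry of block \(j\). As \(a\geq2\),
row \(i(j)\) is nonzero in column \(j\) and zero in all later columns. These
\(m\) rows are independent, so \(U\) has rank \(m\). This proves (1), and (2)
follows from Lemma~\ref{lem:upper}.

For (3), note that \(h<c\), and take \(m=h+1\). For each \(i\) with \(a_i=2\),
use the column \(2e_i\). Let the last column be \(\sum_{a_i>2}2e_i\).
Theorem~\ref{thm:main} gives \(\repdim A\geq2c-h\), and
Lemma~\ref{lem:upper} gives the reverse inequality.

In (2) and (3), the outer terms in the inequalities of
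Theorem~\ref{thm:main} coincide. This determines \(\dim\stmod A\).
\end{proof}

\begin{corollary}\label{cor:LS}
For every field \(k\) and every \(q\in k^\times\), the Liu--Schulz algebra
\[
 k\langle x,y,z\rangle/(x^2,\,y^2,\,z^2,\ yx+qxy,\ zy+qyz,\ xz+qzx)
\]
has representation dimension four, and its stable category has dimension two.
\end{corollary}

\begin{proof}
It has the form \eqref{eq:QCI} with \(h=c=3\).
\end{proof}

\begin{corollary}\label{cor:two}
Let \(c=2\), with \(k\) and \(q_{12}\) arbitrary. If one exponent is \(2\), then
\(\repdim A=3\). If \(1/a_1+1/a_2\leq1/2\), then \(\repdim A=4\).
\end{corollary}

\begin{proof}
Use Theorem A(2) if \(h=2\), and Theorem A(3) if \(h\leq1\).
\end{proof}

The first assertion is known \cite{HH06,BO08b}. Up to order, the corollary
leaves only the exponents \((3,3)\), \((3,4)\) and \((3,5)\), for which our
bounds give \(3\leq\repdim A\leq4\).

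\subsection{A two-generator calculation}

Let \(A=k\langle x_1,x_2\rangle/(x_1^4,\,x_2^4,\,x_1x_2-qx_2x_1)\), so that
\(\kappa(\alpha,\beta)=q^{\alpha_1\beta_2}\). In Proposition~\ref{prop:test}
take
\[
 x_1\mapsto y_1,\qquad x_2\mapsto y_1y_2,\qquad m=1.
\]
Then \(D=1\), \(b=(2,1)\), \(J=(y_1^2)\), and \(z_2=y_2\). The images of
\(x_1^4\) and \(x_2^4\) lie in \(J^2=(y_1^4)\).

\smallskip\noindent
\emph{The twisted operators.}
The module \(M\) has basis \(f_n=y_2^n\) and \(f'_n=y_1y_2^n\) for \(n\geq0\),
of degrees \((-n,n)\) and \((1-n,n)\). On \(TM\), the nonzero actions of the
generators and of \(\tau_1=Tz_2\) are
\[
 x_1*f_n=q^nf'_n,\qquad x_2*f_n=f'_{n+1},\qquad
 \tau_1f_n=q^{-n}f_{n+1},\qquad \tau_1f'_n=q^{1-n}f'_{n+1}.
\]
The operators \(z_2,\chi_1,\chi_2\) have internal degrees \((-1,1)\),
\((-4,0)\) and \((0,-4)\). Their twists therefore satisfy
\[
 \tau_1\tau_2=q^{-4}\tau_2\tau_1,\qquad
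 \tau_1\tau_3=q^{-4}\tau_3\tau_1,\qquad
 \tau_2\tau_3=q^{-16}\tau_3\tau_2.
\]
If \(q\) has infinite order, no positive powers of two distinct \(\tau_j\)
commute. So one cannot reach a commutative ring of operators by passing to
powers, as one can at roots of unity.

\smallskip\noindent
\emph{The trace.}
With \(n=n_1\), we have \(Y=k[y_1,y_2]/(y_1^2,y_2^n)\), and \(\varphi\) sends
\(y_1y_2^{n-1}\) to \(y_2^{n-1}\). From
\[
 y_1y_2-y_1'y_2'=y_2(y_1-y_1')+y_1'(y_2-y_2')
\]
we get \(\det\Delta=y_1'\). Hence \(\psi=\varphi\circ y_1\) is the projection
onto the line spanned by \(y_2^{n-1}\), and its trace is one. This computation
does not involve \(q\).

\smallskip\noindent
\emph{The conclusion.}
For any finite-dimensional \(A\)-module \(G\), the operators \(\tau_1\) and
\(\tau_2\) produce two \(G\)-ghost maps. Their composite is not killed by any
power of \(\tau_3\). Thus \(\stmod A\neq\langle G\rangle_2\), and
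\(\repdim A=4\) for every \(q\in k^\times\).

\begin{thebibliography}{99}
\small
\bibitem{Aus71} M. Auslander, \emph{Representation dimension of Artin
algebras}, Queen Mary College Mathematics Notes, London, 1971.

\bibitem{BIKO10} P. A. Bergh, S. B. Iyengar, H. Krause and S. Oppermann,
Dimensions of triangulated categories via Koszul objects, \emph{Math. Z.}
\textbf{265} (2010), 849--864.

\bibitem{BO08a} P. A. Bergh and S. Oppermann, The representation dimension of
quantum complete intersections, \emph{J. Algebra} \textbf{320} (2008),
354--368.

\bibitem{BO08b} P. A. Bergh and S. Oppermann, Cohomology of twisted tensor
products, \emph{J. Algebra} \textbf{320} (2008), 3327--3338.

\bibitem{FMP22} L. Ferraro, W. F. Moore and J. Pollitz, Support varieties over
skew complete intersections via derived braided Hochschild cohomology,
\emph{J. Algebra} \textbf{596} (2022), 89--127.

\bibitem{HH06} T. Holm and W. Hu, The representation dimension of
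\(k[x,y]/(x^2,y^n)\), \emph{J. Algebra} \textbf{301} (2006), 791--802.

\bibitem{Ola21} N. Olander, The Rouquier dimension of quasi-affine schemes,
arXiv:2108.12005.

\bibitem{Opp07} S. Oppermann, A lower bound for the representation dimension
of \(kC_p^n\), \emph{Math. Z.} \textbf{256} (2007), 481--490.

\bibitem{Opp09} S. Oppermann, Lower bounds for Auslander's representation
dimension, \emph{Duke Math. J.} \textbf{148} (2009), 211--249.

\bibitem{Ric89} J. Rickard, Derived categories and stable equivalence,
\emph{J. Pure Appl. Algebra} \textbf{61} (1989), 303--317.

\bibitem{Rou06} R. Rouquier, Representation dimension of exterior algebras,
\emph{Invent. Math.} \textbf{165} (2006), 357--367.

\bibitem{Rou08} R. Rouquier, Dimensions of triangulated categories,
\emph{J. K-Theory} \textbf{1} (2008), 193--256.

\bibitem{Xia26} W. Xia, The Auslander--Reiten conjecture for quantum complete
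intersections, arXiv:2609.24007.

\bibitem{Zhang96} J. J. Zhang, Twisted graded algebras and equivalences of
graded categories, \emph{Proc. London Math. Soc.} \textbf{72} (1996),
281--311.
\end{thebibliography}

\end{document}
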